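\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathbb W}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}[1]{\lceil #1\rceil_n}

\begin{document}

\title[Skorokhod embedding with a continuum of marginals]
{The geometry of Skorokhod embedding\\ with a continuum of marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The monotonicity principle of Beiglb\"ock, Cox and Huesmann describes optimal
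Skorokhod embeddings of finitely many marginals. We prove a monotonicity
principle for an arbitrary peacock, that is, a continuum of integrable marginals
increasing in convex order. It compares any finite number of paths at arbitrary
times, and it contains the finite-marginal principle.

We deduce that every peacock has exactly one Root, one Rost and one
Az\'ema--Yor embedding, and that the $n$-marginal solutions converge to them.
The Root and Az\'ema--Yor embeddings are not randomised, and the Rost embedding
uses no fresh randomisation after any positive time. We assume neither
regularity of the marginals nor an ordering of barriers.
\end{abstract}
\maketitle

\section{Introduction}

Skorokhod's problem asks for a stopping time at which Brownian motion has a
prescribed law; see the survey \cite{Ob}. In its most constrained form one
prescribes a \emph{peacock}, a family $(\mu_t)_{t\in[0,1]}$ increasing in convex
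order \cite{HPRY}, and looks for an increasing family of stopping times with
$\tau_0=0$ and
\begin{equation}\label{PSEP}\tag{PSEP}
B_{\tau_t}\sim\mu_t\ \text{ for all }t\in[0,1],\qquad
(B_{u\wedge\tau_1})_{u\ge0}\ \text{ uniformly integrable.}
\end{equation}
For finitely many marginals, Beiglb\"ock, Cox and Huesmann \cite{BCH} proved a
monotonicity principle for optimal solutions. From it they derived $n$-marginal
versions of the Root, Rost and Az\'ema--Yor embeddings. For a continuum of
marginals, compactness still produces optimisers \cite{KTT}. It does not tell us
whether they are unique, whether they need external randomisation, or whether the
$n$-marginal solutions converge. We answer these questions for all three
embeddings and every peacock.

\subsection*{Mass transport approach and general peacocks}
The principle of \cite{BCH} treats one index at a time. It compares a path that
is waiting for this stop with a path that has just made it. In a continuum no
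path need ever wait for a given index (take $\tau_t=t$), and there is no next
index on which to base an induction. Theorem~\ref{thm:mp} instead compares
finitely many paths at arbitrary times, under all recombinations of their
futures, outside a single null set. It requires only first moments.

For the classical costs the principle says that paths do not overtake each other
(Lemma~\ref{lem:overtake}). We obtain uniqueness of the Root and Az\'ema--Yor
embeddings by comparing an optimiser with a copy of itself, driven by the same
Brownian path with some small loops erased. The Rost embedding needs a further
argument, which shows that its stops cannot follow a deterministic clock.

\subsection*{Related Work}
\begin{itemize}
\item \textbf{Monotonicity principles.}
The one-marginal principle is due to \cite{BCH1}, where it is proved by Choquet
capacitability; another proof is in \cite{GTT}. Beiglb\"ock, Nutz and Stebegg
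\cite{BNS} derive a necessary and sufficient condition for one marginal from
dual attainment. Testing optimality on finite families goes back to cyclical
monotonicity; see \cite{BG} for a general version. We take the language of
colours and the idea of swapping futures from \cite{BCH}. Our capacitability
argument rests on a theorem of Ambrosio, Di Marino and Savar\'e \cite{ADS}.

\item \textbf{The Root and Rost embeddings.}
The $n$-marginal Root embedding was constructed by Cox, Ob\l\'oj and Touzi
\cite{COT}. For the $n$-marginal Rost embedding see \cite{BCH,CG}. The closest
work to ours is that of Richard, Tan and Touzi \cite{RTT}, who obtain a Root
embedding of a peacock as a weak limit point. They assume that the potential of
$\mu_t$ has a continuous $t$-derivative of polynomial growth, and show that the
law of each $B_{\tau_t\wedge l}$ is then independent of the limit point.
Theorem~\ref{thm:root} removes this assumption and determines the whole
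embedding, path by path. We know of no earlier Rost embedding for general
peacocks.

\item \textbf{Maximising the running maximum.}
Madan and Yor \cite{MY} treat peacocks whose Az\'ema--Yor times are already
ordered. For finitely many marginals see \cite{HOST,OS,BCH}. K\"allblad, Tan and
Touzi \cite{KTT} prove existence and duality for a continuum, and compute the
optimal value under a differentiability assumption and a condition from
\cite{OS}. Theorem~\ref{thm:ay} gives a canonical optimiser for every peacock.

\item \textbf{Construction of peacocks.}
Br\"uckerhoff, Huesmann and Juillet \cite{BHJ} prove existence and uniqueness of
shadow martingales, including the left-monotone one, for all peacocks. There the
priority among paths is fixed at time zero. In the embeddings considered here it
changes as the paths evolve.
\end{itemize}

\subsection{Outline of the Paper}
In Section~\ref{sec:main} we state the monotonicity principle and derive the
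three embeddings from it. Section~\ref{sec:rules} contains two lemmas on
compactness and conditional laws. Section~\ref{sec:mp} proves the principle.

\subsection{Frequently used notation}
\begin{itemize}
\item A \emph{peacock} $\mu=(\mu_t)_{t\in[0,1]}$ consists of probability
measures on $\R$ with finite first moments, increasing in convex order and weakly
left-continuous in $t$. Left-continuity is a normalisation. A right-continuous
family $\nu$, as in \cite{KTT,RTT}, corresponds to $\mu_0=\nu_0$,
$\mu_t=\nu_{(2t)-}$ for $0<t\le\frac12$, and $\mu_t=\nu_1$ for $t>\frac12$.
\item A \emph{step peacock} is constant on the cells $(t_{i-1},t_i]$ of a grid
$0=t_0<\dots<t_n=1$. This is the $n$-marginal problem. Given a sequence of grids
with mesh tending to zero, $\up t$ is the first point of the $n$-th grid in
$[t,1]$, and $\mu^n_t:=\mu_{\up t}$.
\item $V$ is the set of nondecreasing left-continuous maps
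$\tau:[0,1]\to[0,\infty]$ with $\tau_0=0$. The \emph{colour} at time $u$ is
$C_u=\sup\{t:\tau_t\le u\}$, and $C_{0-}=0$. Thus $C$ is right-continuous and
$\tau_t\le u$ if and only if $C_u\ge t$. We identify $\tau$ with $C$. Under
almost everywhere convergence, $V$ is compact and metrisable.
\item $\Omega=C(\R_+)\times V$ has coordinates $(B,\tau)$ and filtration
$\F_u=\sigma(B_v,C_v:v\le u)$. We write $\bar B_u=\max_{v\le u}B_v$, $L^x$ for
local time, $\W$ for Wiener measure, and $p(Z)=\int Z\,dp$.
\item A \emph{stopping rule} is a law on $\Omega$ under which $B$ is an
$(\F_u)$-Brownian motion. A law is \emph{UI} if $\tau_1<\infty$ a.s.\ and
$B_{u\wedge\tau_1}\to B_{\tau_1}$ in $L^1$. An \emph{embedding} is a UI stopping
rule with $B_{\tau_t}\sim\mu_t$ for all $t$. The set of embeddings is
$\Emb(\mu)$.
\end{itemize}

\section{Main Results}\label{sec:main}

\subsection{Existence and Monotonicity Principle}
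Let $\gamma:\Omega\to\R^d$ be Borel. We order $\R^d$ lexicographically, so that
secondary optimisation is included, and consider
\begin{equation}\label{Opt}\tag{OptPSEP}
\text{minimise } P(\gamma)\ \text{ over } P\in\Emb(\mu).
\end{equation}
We assume that the negative parts of the components of $\gamma$ are integrable
under every embedding. By an \emph{optimiser} we mean a minimiser under which
$\gamma$ is integrable. Step peacocks have embeddings, by pasting one-step
solutions \cite{Ob}. Hence $\Emb(\mu)$ is nonempty and compact by
Lemma~\ref{lem:compact}, and every lower semicontinuous real cost that is bounded
below has a minimiser.

A path may pass many colours at one instant, so we follow it along its completed
graph. For $\omega\in\Omega$ and $s\ge0$ there is a unique pair
$(t,u)=(t(s),u(s))$ with $t+u=s$ and $C_{u-}\le t\le C_u$. The \emph{history}
$h_s(\omega)$ is the continuous path $r\mapsto(t(r),B_{u(r)})$, $r\in[0,s]$. It
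records $B$ on $[0,u]$ and $\tau$ on $[0,t]$. A history $h$ has \emph{length}
$|h|=s$, \emph{time} $u(h)=u$, \emph{position} $B_u$ and \emph{colour}
$c(h)=C_{u-}$. For a finite stopping time $D$ of $B$ we put
$h^D:=h_{D+C_{D-}}$. This history records $B$ on $[0,D]$ and $C$ on $[0,D)$.

Fix an embedding $P$ and let $\G_s=\sigma(h_s)$. Lemma~\ref{lem:cond} provides a
Borel map $h\mapsto P_h$ such that $P_{h_S}$ is the conditional law given $h_S$,
for every finite $(\G_s)$-stopping time $S$. Examples of such times are
$D+C_{D-}$ and $t+\tau_t$.

\begin{definition}
A \emph{continuation} of a history $h$ with time $u$ is a law on $\Omega$ under
which $B|_{[0,u]}$ and $C|_{[0,u)}$ are a.s.\ those of $h$, and $(B_v)_{v\ge u}$
is a Brownian motion for $(\F_v)_{v\ge u}$.

A family $(h_1,\dots,h_k)$ is \emph{improvable} if there are UI continuations
$p_j$ of $h_j$ such that, for $p=\sum_jp_j$ and $q=\sum_jP_{h_j}$,
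\[
p(B_{\tau_t}\in\cdot)=q(B_{\tau_t}\in\cdot)\ \text{ for all }t,
\qquad\text{and}\qquad p(\gamma)<q(\gamma).
\]
We regard the inequality as true if some component of $\gamma$ has a negative
part that is not $p$-integrable.
\end{definition}

\begin{theorem}[Monotonicity principle]\label{thm:mp}
Let $\mu$ be a peacock and $P$ an optimiser of \eqref{Opt}. There is a Borel set
$\Gamma\subseteq\Omega$ with $P(\Gamma)=1$ such that
$\Gamma^{\le}:=\{h_s(\omega):\omega\in\Gamma,\ s\ge0\}$ has the following
properties.
\begin{enumerate}
\item For $h\in\Gamma^\le$, the law $P_h$ is a UI continuation of $h$, it is
concentrated on $\{h_{|h|}=h\}$, and $\gamma$ is $P_h$-integrable.
\item No finite family of elements of $\Gamma^\le$ is improvable.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{thm:mp} contains the principle of \cite[Section~2.1]{BCH}. Let $\mu$
be a step peacock with finite variance, and put
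$\Gamma_i=\{h_{t_i+\tau_{t_i}}(\omega):\omega\in\Gamma\}$. By
Lemma~\ref{lem:cond}(2) we may shrink $\Gamma$ so that, under each $P_h$, the time
$\tau_1$ is integrable and $\tau$ is constant on cells. A nonnegative martingale
with positive limit stays away from zero, so we may also assume that
$P_h(\tau_{t_i}>u(h))>0$ for each history $h$ of a path in $\Gamma$ with
$\tau_{t_{i-1}}\le u(h)<\tau_{t_i}$. Suppose such an $h$ forms a stop-go pair with
some $h'\in\Gamma_i$. Take the part of $P_h$ on $\{\tau_{t_i}>u(h)\}$ and an equal
mass of $P_{h'}$, write both as mixtures of non-randomised rules, and apply the
multi-colour swap of \cite{BCH}. This shows that $(h,h')$ is improvable.
\end{remark}

\subsection{New embeddings of peacocks}
In the next three theorems $\mu$ is an arbitrary peacock. The approximating
embeddings are those of $\mu^n$, along any sequence of grids with mesh tending to
zero.

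\begin{theorem}[Root embedding]\label{thm:root}
Exactly one embedding maximises $\E[\tau_t\wedge l]$ simultaneously for all
$t\in[0,1]$ and $l\ge0$. Under it, each $\tau_t$ is a stopping time of the
augmented Brownian filtration. The finite-marginal Root embeddings, realised on
one Brownian path, converge to it in probability in $V$.
\end{theorem}

\begin{theorem}[Rost embedding]\label{thm:rost}
Exactly one embedding minimises $\E[\tau_t\wedge l]$ simultaneously for all
$t\in[0,1]$ and $l\ge0$. Under it, for almost every $\delta>0$, the process
$(C_u)_{u\ge\delta}$ is a function of $C_\delta$ and $(B_u)_{u\ge\delta}$. The
finite-marginal Rost embeddings converge to it weakly.
\end{theorem}

\begin{theorem}[Az\'ema--Yor embedding]\label{thm:ay}
Let $T_l=\inf\{u:B_u\ge l\}$. Exactly one embedding makes
$\law(B_{\tau_t\wedge T_l})$ maximal in convex order simultaneously for all
$t\in[0,1]$ and $l\in\R$. It maximises $P(\bar B_{\tau_t}\ge l)$ for all $t$ and
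$l$. Under it, each $\tau_t$ is a stopping time of the augmented Brownian
filtration. The finite-marginal Az\'ema--Yor embeddings converge to it in
probability in $V$.
\end{theorem}

If $\mu_1$ has finite variance, then $\E[\tau_t]$ is the same for all embeddings.
In that case the Root embedding minimises, and the Rost embedding maximises,
$\E[\Phi(\tau_t)]$ for all $t$ and all convex $\Phi$. For strictly convex $\Phi$,
each is the only embedding attaining its value of
$\int_0^1\E[\Phi(\tau_t)]\,dt$, provided this value is finite.

We prove the three theorems together. Let $A_u=u$ in the Root and Rost cases, and
$A_u=\bar B_u$ in the Az\'ema--Yor case. Put $T_l=\inf\{u:A_u\ge l\}$. By Tanaka's
formula,
\[
U^P_t(l,x):=\E|B_{\tau_t\wedge T_l}-x|-\E|B_0-x|=\E\big[L^x_{\tau_t\wedge T_l}\big].
\]
This function is continuous in $x$, and nondecreasing and left-continuous in $t$
and in $l$. Its limit $U_t(\infty,x)=\int|y-x|\,(\mu_t-\mu_0)(dy)$ does not depend
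on the embedding, is bounded, and vanishes as $x\to\pm\infty$. We call an
embedding \emph{extremal} if it maximises $U^P_t(l,x)$ for all $(t,l,x)$ in the
Root and Az\'ema--Yor cases, and if it minimises it for all $(t,l,x)$ in the Rost
case.

Let $\rho=2+\arctan$ in the Root and Az\'ema--Yor cases and $\rho=2-\arctan$ in
the Rost case. We use the lower semicontinuous cost
\begin{equation}\label{eq:cost}
\gamma=\int_0^\infty(1-C_u)\,\rho(A_u)\,e^{-|B_u|}\,du
=\int_0^1\!\!\int_0^{\tau_t}\rho(A_u)\,e^{-|B_u|}\,du\,dt .
\end{equation}
By the occupation formula, for a constant depending only on $\mu$,
\[
P(\gamma)=\mathrm{const}-\iiint U^P_t(l,x)\,e^{-|x|}\,dx\,d\rho(l)\,dt<\infty .
\]
So if an extremal embedding exists, the optimisers of $\gamma$ are exactly the
extremal embeddings.

\subsubsection{Paths do not overtake}
Let $P$ be an optimiser of \eqref{eq:cost} and $\Gamma$ as in
Theorem~\ref{thm:mp}. For $h\in\Gamma^\le$ with time $u$, let $Q_h$ be the law
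under $P_h$ of the \emph{future} $(W,Y)$, where $W_v=B_{u+v}-B_u$ and
$Y_v=C_{u+v}$. Let $Q_h\bowtie Q_{h'}$ be the law of $(W,Y,Y')$ under which the
two futures share $W$ and are conditionally independent given $W$. The conditional
law of $Y|_{[0,v]}$ given $W$ depends only on $W|_{[0,v]}$. Hence, as in the
Yamada--Watanabe construction, $W$ is a Brownian motion in the filtration of
$(W,Y,Y')$. Let $\kappa_v(w)$ and $\kappa'_v(w)$ be the values of $\rho(A)$ a time
$v$ after $h$ and $h'$, when both are continued by the path $w$.

\begin{lemma}\label{lem:overtake}
Let $h,h'\in\Gamma^\le$ have the same position, with $c(h)\ge c(h')$ and
$\kappa\ge\kappa'$. Then $Q_h\bowtie Q_{h'}$-a.s.\ we have $Y_v\ge Y'_v$ for all
$v$ with $\kappa_v(W)>\kappa'_v(W)$.
\end{lemma}

\begin{proof}
Continue $h$ by $(W,Y\vee Y')$ and $h'$ by $(W,Y\wedge Y')$. These are
continuations, since $Y\vee Y'\ge c(h)$ and $Y\wedge Y'\ge c(h')$. Let
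$\theta_t,\theta_t'$ be the times at which $Y,Y'$ reach $t$. They are replaced by
$\theta_t\wedge\theta_t'$ and $\theta_t\vee\theta_t'$. If $t\le c(h)$, then
$\theta_t=0$ and nothing changes. If $t>c(h)$, the two stopped positions are at
most interchanged. So the marginals are preserved. The new continuations are UI,
because both stopped paths are dominated by
$|W_{v\wedge\theta_1}|+|W_{v\wedge\theta_1'}|$. If $x$ is the common position, the
cost decreases by
\[
\E\int_0^\infty(Y'_v-Y_v)^+\,\big(\kappa_v(W)-\kappa'_v(W)\big)\,e^{-|x+W_v|}\,dv .
\]
By Theorem~\ref{thm:mp} this vanishes. The claim follows since $Y,Y'$ are
right-continuous and $\kappa,\kappa'$ are continuous.
\end{proof}

Thus, of two paths at the same position, the later one (Root), the earlier one
(Rost), or the one with the higher maximum (Az\'ema--Yor) never loses a lead in
colour. In the last case this holds until the two maxima meet.

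\subsubsection{Existence of extremal embeddings}
A \emph{sub-embedding} on a grid is a stopping rule with $B_0\sim\mu_0$ and
$\law(B_{\tau_{t_i}};\tau_{t_i}<\infty)\le\mu_{t_i}$ for each $i$. The comparison
of potentials in the next proof is classical; see \cite{Ro,GOR,COT}.

\begin{proposition}\label{prop:exist}\leavevmode
\begin{enumerate}
\item For a step peacock, every optimiser $P$ of \eqref{eq:cost} is extremal. In
the Rost case, $U^P_{t_i}\le U^{P'}_{t_i}$ for all $i$ and all sub-embeddings $P'$.
\item For any peacock $\mu$, let $P^n\in\Emb(\mu^n)$ be optimisers. Every
subsequence of $(P^n)$ has a further subsequence converging to an extremal
embedding of $\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Under any embedding $\tau$ is a.s.\ constant on cells, since
$\E[L^x_{\tau_t}]$ is. Write $\sigma_i=\tau_{t_i}$, $U_i=U^P_{t_i}$ and
$U_i'=U^{P'}_{t_i}$. Fix $l$ and $i\ge1$. We claim that a.s., with $x=B_{\sigma_i}$,
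\begin{align}
(U_i-U_{i-1})(l,x)&=(U_i-U_{i-1})(\infty,x)&&\text{on }\{\sigma_i<T_l\}
&&\text{(Root, Az\'ema--Yor)},\label{eq:bar1}\\
(U_i-U_{i-1})(l,x)&=0&&\text{on }\{\sigma_i>l\}&&\text{(Rost)}.\label{eq:bar2}
\end{align}
Suppose \eqref{eq:bar1} fails for some $\omega'\in\Gamma$ that is constant on
cells. Put $x=B_{\sigma_i}(\omega')$ and $h'=h_{t_i+\sigma_i}(\omega')$. Then
$c(h')\le t_{i-1}$, and $Y'_0\ge t_i$ under $Q_{h'}$. The expected local time at
$x$ during $(\sigma_{i-1}\vee T_l,\sigma_i)$ is positive. So for some rational $r$
the time $D=\inf\{u\ge r:B_u=x\}$ lies in this interval with positive probability.
We thus find $h=h^D(\omega)\in\Gamma^\le$ with position $x$, colour $t_{i-1}$ and
$Q_h(Y_0<t_i)>0$. The value of $A$ is at least $l$ for $h$ and less than $l$ for
$h'$. This contradicts Lemma~\ref{lem:overtake} at $v=0$. The proof of
\eqref{eq:bar2} is the same, with the interval $(\sigma_{i-1},\sigma_i\wedge l)$.

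For any stopping rule started in $\mu_0$ we have, as distributions,
\[
\tfrac12\partial_{xx}U_i(l,\cdot)=\law(B_{\sigma_i\wedge T_l})-\mu_0 .
\]
If $T_l=l$, then also $\partial_lU_i=\law(B_l;\sigma_i>l)$, and hence
\[
(\partial_l-\tfrac12\partial_{xx})U_i=\mu_0-m_i^l,\qquad
m_i^l:=\law(B_{\sigma_i};\sigma_i\le l).
\]
Put $\Delta_i=U_i'-U_i$ for an embedding $P'$ in the Root and Az\'ema--Yor cases.
Put $\Delta_i=U_i-U_i'$ for a sub-embedding $P'$ in the Rost case. Then
$\Delta_0=0$. We assume $\Delta_{i-1}\le0$ and show $\Delta_i\le0$.

\emph{Root.} On the open set $\{\Delta_i>0\}$ we have
$U_i-U_{i-1}<U_i'-U_{i-1}'\le(U_i-U_{i-1})(\infty,\cdot)$. By \eqref{eq:bar1},
$m_i^l(dx)\,dl$ does not charge this set, so
$(\partial_l-\frac12\partial_{xx})\Delta_i\le0$ there. The function $\Delta_i$ is
continuous, bounded for bounded $l$, and zero at $l=0$. The maximum principle
gives $\Delta_i\le0$.

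\emph{Rost.} On $\{\Delta_i>0\}$ we have $U_i-U_{i-1}>U_i'-U_{i-1}'\ge0$. By
\eqref{eq:bar2}, $m_i^l=\mu_{t_i}$ there, and this dominates the corresponding
measure for $P'$. Again $(\partial_l-\frac12\partial_{xx})\Delta_i\le0$ on
$\{\Delta_i>0\}$, and $\Delta_i\le0$.

\emph{Az\'ema--Yor.} Fix $l$. The function $\Delta_i(l,\cdot)$ vanishes on
$[l,\infty)$ and at $-\infty$. On $(-\infty,l)$ the law of
$B_{\sigma_i\wedge T_l}$ equals $\law(B_{\sigma_i};\sigma_i<T_l)$. As in the Root
case, this measure does not charge $\{\Delta_i>0\}$. So $\Delta_i(l,\cdot)$ is
convex on each component of this set and zero at its ends. Hence $\Delta_i\le0$.

(2) Let $P$ be a limit as in Lemma~\ref{lem:compact}, and let $P'\in\Emb(\mu)$.
Under $P'$ the family $(\tau_{\up t})_t$ embeds $\mu^n$. Moreover
$U^{P'}_{\up t}\to U^{P'}_t$ whenever $\mu$ is continuous at $t$. By (1), the
required inequality between $U^P_t$ and $U^{P'}_t$ holds for all but countably
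many $t$. By left-continuity it holds for all $t$.
\end{proof}

The induction used only \eqref{eq:bar1} and \eqref{eq:bar2}, and the barrier
solutions of \cite{BCH,COT} have these properties. So these solutions are
extremal. By the uniqueness proved below, they are the embeddings $P^n$.

If $T_l=l$, then $\E[\tau_t\wedge l]=\int U^P_t(l,x)\,dx$. If
$T_l=\inf\{u:B_u\ge l\}$, the kink of $U^P_t(l,\cdot)$ at $l$ gives
\[
P(\bar B_{\tau_t}\ge l)=\mu_0([l,\infty))+\lim_{y\downarrow0}\frac{U^P_t(l,l-y)}{2y}.
\]
Therefore the embeddings described in Theorems~\ref{thm:root}--\ref{thm:ay} are
exactly the extremal ones, and they exist. It remains to prove uniqueness and the
assertions on randomisation. Weak convergence then follows from
Proposition~\ref{prop:exist}(2). It implies convergence in probability when all
the rules are functions of $B$, because the law of $B$ is fixed.

\subsubsection{The Root and Az\'ema--Yor embeddings}

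\begin{proof}[Proof of Theorems~\ref{thm:root} and~\ref{thm:ay}]
Let $P$ be extremal. Let $K(b,\cdot)$ be the conditional law of $C$ given $B=b$,
and let $c^*_v(b)$ be the essential supremum of $C_v$ under $K(b,\cdot)$. We show
that $C_v=c^*_v(B)$ a.s.\ for each $v$. Since the conditional law of $C_v$ depends
only on $B|_{[0,v]}$, this makes $C$ adapted to the augmented Brownian filtration.
Applied to the average of two extremal embeddings, as in \cite{BCH1}, it also
gives uniqueness.

\emph{Step 1: erasing loops.} Fix $\eta>0$. We define stopping times
$0=E_0\le D_0<E_1\le D_1<\cdots$ of $B$ with $B_{E_j}=B_{D_j}$.

In the Root case let $D_0=\inf\{u\ge\eta:B_u=B_0\}$ and $E_1=\infty$.

In the Az\'ema--Yor case put $x_j=B_0+j\eta$; we will have $B_{E_j}=x_j$. If
$\bar B_{E_j}\ge x_{j+1}$, let $D_j=E_j$. Otherwise let $D_j$ be the first return
to $x_j$ after the next visit to $x_{j+1}$. In both cases $E_{j+1}$ is the first
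visit to $x_{j+1}$ after $D_j$.

Erase the loops $[E_j,D_j)$ and concatenate the pieces $[D_j,E_{j+1})$. By the
strong Markov property the result $B'$ is a Brownian motion started at $B_0$. Its
$j$-th piece starts at a stopping time $R_j$ of $B'$. Indeed $R_0=0$, and in the
Az\'ema--Yor case $R_j$ is the time at which $B'$ hits $x_j$. Put
$\varphi(v)=D_j+v-R_j$ for $v\in[R_j,R_{j+1})$, so that $B'_v=B_{\varphi(v)}$ and
$\varphi(v)\ge v$.

We claim that $\varphi(v)\to v$ in probability as $\eta\to0$. This is clear in the
Root case. In the Az\'ema--Yor case, a loop started at $x_j$ reaches $x_{j+m}$
with probability $1/m$. If $x_{j+m}$ is the highest of these levels that it
reaches, the next nontrivial loop has index $j+m$. So the gaps between the indices
of successive nontrivial loops are i.i.d.\ with infinite mean, and their law does
not depend on $\eta$. Fix $\beta>0$. By the law of large numbers, the level
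reached by the first $N=\lceil\beta/\eta\rceil$ such loops tends to infinity in
probability. Each loop consists of two passages over a distance $\eta$. The total
duration of these $N$ loops is thus distributed as $(2N\eta)^2$ times the passage
time over distance one, and $(2N\eta)^2\to4\beta^2$. Since $\beta$ is arbitrary,
the claim follows.

\emph{Step 2: comparison.} Given $(B,C)$, draw $C'$ from $K(B',\cdot)$. Then
$(B',C')$ has law $P$. We show by induction over the pieces that a.s.
\begin{equation}\label{eq:ahead}
C_{\varphi(v)}\ge C'_v\qquad\text{for all }v\ge0.
\end{equation}
Let $h=h^{D_j}(B,C)$ and $h'=h^{R_j}(B',C')$. Almost surely both lie in
$\Gamma^\le$ and have the same position. We have $c(h)\ge c(h')$, trivially for
$j=0$ and by the induction hypothesis for $j\ge1$. Put
$W=B_{D_j+\cdot}-B_{D_j}$ and $W'=B'_{R_j+\cdot}-B'_{R_j}$. These paths agree
until time $R_{j+1}-R_j$. We have $\kappa\ge\kappa'$, and
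$\kappa_v(W)>\kappa'_v(W)$ for $v<R_{j+1}-R_j$. In the Root case this holds since
$D_0>0$. In the Az\'ema--Yor case it holds since $\bar B_{D_j}\ge x_{j+1}$, while
$B'$ stays below $x_{j+1}$ before $R_{j+1}$.

Given $(B,C)$, the law of $h'$ depends only on $B'|_{[0,R_j]}$, which is
determined by $h$. Hence $W$ is a Brownian motion independent of $(h,h')$. Let
$y_v^-(h,w)$ and $y_v^+(h,w)$ be the essential infimum and supremum of $Y_v$ under
$Q_h(\,\cdot\,|\,W=w)$. We choose them Borel and dependent on $w$ only through
$w|_{[0,v]}$. By Lemma~\ref{lem:overtake} and conditional independence,
$y_v^-(h,w)\ge y_v^+(h',w)$ for $\W$-almost every $w$ with
$\kappa_v(w)>\kappa_v'(w)$. So a.s., for all rational $v<R_{j+1}-R_j$,
\[
C_{D_j+v}\ \ge\ y_v^-(h,W)\ \ge\ y_v^+(h',W)\ =\ y_v^+(h',W')\ \ge\ C'_{R_j+v}.
\]
By right-continuity this proves \eqref{eq:ahead}.

\emph{Step 3: the limit.} Conditioning \eqref{eq:ahead} on $(B,C)$ gives
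$C_{\varphi(v)}\ge c_v^*(B')$ a.s. Hence $\E[C_{\varphi(v)}]\ge\E[c_v^*(B)]$.
Letting $\eta\to0$, we obtain $\E[C_v]\ge\E[c_v^*(B)]$. Since $C_v\le c_v^*(B)$
a.s., the two are equal.
\end{proof}

\subsubsection{The Rost embedding}
In the Rost case the earlier path must have the higher colour for
Lemma~\ref{lem:overtake} to apply, so erasing loops does not help. Let $P$ be
extremal. The \emph{state} at time $u$ is $z_u=(u,B_u,C_{u-})$. Put
$\lambda(du,d\omega)=e^{-u}du\,P(d\omega)$. We call a set $M$ of states
\emph{rising} if
\[
(u,x,c),\ (u',x,c')\in M\ \text{ and }\ u<u'\quad\Longrightarrow\quad c<c' .
\]

\begin{lemma}\label{lem:rising}
If $M$ is a rising Borel set, then $\lambda(z_u\in M)=0$.
\end{lemma}

\begin{proof}
Suppose not. We show that a group of paths then follows an almost deterministic
clock, and that some of them could skip most of their running time.

\emph{Step 1: localisation.} By Fubini's theorem and Lebesgue's density theorem,
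there is $\delta>0$ such that $P(z_\delta\in M)>0$ and, a.s.\ on this event,
$\delta$ is a density point of $\{u:z_u\in M\}$. Let $\eps>0$, to be fixed below.
Let $G$ be the event that $\{u\in[\delta,\delta+3\eta]:z_u\notin M\}$ has measure
less than $\eta/2$. For small $\eta$ we have $P(G^c\,|\,z_\delta\in M)<\eps$.
Splitting according to $B_\delta$, we find $H\in\F_\delta$ of positive probability
on which $B_\delta$ lies in an interval of length $\sqrt\eta$, and such that
$P^H:=P(\,\cdot\,|H)$ satisfies $P^H(G^c)<\eps$. We shift and rescale time and
space so that $\delta=0$, $\eta=1$, and the interval is $[0,1]$.

Let $\zeta$ be the first time $u\ge0$ at which the right-continuous martingale
$P(G\,|\,\F_{u+})$ is at most $\frac12$. By optional stopping,
$P^H(\zeta<\infty)\le2\eps$. Call $h\in\Gamma^\le$ \emph{good} if $u(h)\in[0,2]$
and $P_h(G)>\frac12$. For all but countably many $u\in[0,2]$, the history $h^u$ is
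good a.s.\ on $\{\zeta>u\}$. We claim that for good histories at the same position,
\begin{equation}\label{eq:good}
u(h)<u(h')\quad\Longrightarrow\quad c(h)<c(h').
\end{equation}
Otherwise Lemma~\ref{lem:overtake} gives $Y\ge Y'$. But with positive probability
both continuations lie in $G$. Then for some $v\in(0,1)$ both states are in $M$,
and so $Y_{v-}<Y'_{v-}$.

\emph{Step 2: a deterministic clock.} Let $\mathsf n_u$ be the density of
$N(0,u)$, and let $\sigma\ge0$ be a stopping time. Under $P^H$, the law of $B_u$
on $\{\sigma<u\}$ has density
\[
f_u^\sigma(x)=\E^H[\mathsf n_{u-\sigma}(x-B_\sigma);\sigma<u]
\ \le\ \beta^\sigma(u):=\E^H[(u-\sigma)^{-1/2};\sigma<u].
\]
We have $\int_0^2\beta^\sigma(u)\,du\le3P^H(\sigma<\infty)$. In particular,
$f_u^\sigma$ is continuous for almost every $u$, by dominated convergence.

Let $f_u=f_u^0$ be the density of $B_u$. Since $B_0\in[0,1]$, there are absolute
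constants $c_1,c_2>0$ and $R>2$ such that, for $u\in[1,2]$,
\[
f_u\ge2c_1\text{ on }[-1,2],\qquad P^H(|B_u|>R)\le c_1/16,\qquad
f_u\ge c_2\text{ on }J:=[-R,R].
\]
The set $\Theta_0=\{u\in[1,2]:\beta^\zeta(u)\le c_2/4\}$ misses at most measure
$24\eps/c_2$ of $[1,2]$. For almost every $u\in\Theta_0$, the density $f^*_u$ of
$B_u$ on $\{\zeta>u\}$ satisfies
\begin{equation}\label{eq:surv}
f^*_u\ge\tfrac34f_u\ \text{ on }J,\qquad\text{and so}\qquad f_u^*\ge c_1\ \text{ on }[-1,2].
\end{equation}

Take a jointly measurable version of $P^H(\,\cdot\,|B_u=x)$. For almost every
$(u,x)\in[1,2]\times\R$, it is carried by paths with $B_u=x$ whose history $h^u$
is good if $\zeta>u$. Fix a rational $t$. Call such a point $(u,x)$ \emph{mixed}
if both $\{\zeta>u,\tau_t<u\}$ and $\{\zeta>u,\tau_t\ge u\}$ have positive
conditional probability. On the first event $c(h^u)\ge t$, and on the second
$c(h^u)\le t$. By \eqref{eq:good}, for each $x$ at most one $u$ is mixed. So the
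mixed points form a null set.

By \eqref{eq:surv}, for almost every $u\in\Theta_0$ the ratio
$f_u^{\tau_t\vee0}/f_u$ therefore lies in $[0,\frac14]\cup[\frac34,1]$ almost
everywhere on $J$. Being continuous, it stays in one of these two intervals. Hence
$\{\tau_t<u\}$ has conditional probability $0$ or $1$ given
\[
S_u:=\{\zeta>u,\ B_u\in J\}.
\]
This holds for all rational $t$, so $C_{u-}$ is a.s.\ a constant $\psi(u)$ on
$S_u$. Also $C_u=C_{u-}$ a.s., for all but countably many $u$. Discarding a null
set of times, we find a compact $\Theta\subseteq\Theta_0$ that misses at most
measure $\eps':=25\eps/c_2$ of $[1,2]$ and has the following properties. For each
$u\in\Theta$, \eqref{eq:surv} holds and $C_u=\psi(u)$ a.s.\ on $S_u$. By
\eqref{eq:good}, $\psi$ is strictly increasing on $\Theta$.

We now fix $\eps\le c_1/64$ so small that $\eps'<\frac18$ and
$\W(\sup_{v\le\eps'}|W_v|>1)\le\frac14$.

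\emph{Step 3: skipping.} Let $u_0=\min\Theta$ and $u_1=\max\Theta$, and fix a
grid. For each grid colour $t_i\in(\psi(u_0),\psi(u_1)]$ define the \emph{window}
$[a_i,b_i]$ by
\[
a_i=\sup\{u\in\Theta:\psi(u)<t_i\},\qquad b_i=\inf\{u\in\Theta:\psi(u)\ge t_i\}.
\]
If $a_i<b_i$, then $(a_i,b_i)$ is a gap of $\Theta$, and
$\tau_{t_i}>a_i$ a.s.\ on $S_{a_i}$, while $\tau_{t_i}\le b_i$ a.s.\ on $S_{b_i}$.
If $a_i=b_i$, then $\tau_{t_i}=a_i>u_0$ a.s.\ on
$\{\zeta>a_i,\,B_{a_i}\in[-1,2]\}$. Indeed, such a path lies in $S_u$ for all $u$
near $a_i$, and $a_i$ is a limit of points from each of the two sets above.
Distinct windows have disjoint interiors and are ordered like their colours.

We define a stopping rule $P'$. It follows $P$ off $H$, and on $H$ up to time
$u_0$. On $H$ all later stops are cancelled. Using \eqref{eq:surv} and an
independent randomisation, we select a part of $S_{u_0}$ on which $B_{u_0}$ has
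density $c_1\mathbf 1_{[0,1]}$ under $P^H$. The selected paths have colour
$\psi(u_0)$. They go through the windows in order, with no delay between windows:
\begin{itemize}
\item At a window that is a point, a path makes the stops of this window at once.
\item At a gap $[a,b]$, a path at position $x$ runs for time $b-a$. It follows a
fresh copy of $(B,C)$ on $[a,b]$ with law $P^H(\,\cdot\,|\zeta>a,B_a=x)$, and it
makes the stops of this window when the copy does. If the copy has $\zeta\le b$ or
ends outside $[-1,2]$, the path is then discarded.
\end{itemize}
Unselected and discarded paths make no further stops.

The heat semigroup preserves upper bounds on densities. So at the start of each
window $[a,b]$, the remaining paths have density at most
$c_1\mathbf 1_{[-1,2]}\le f_a^*$. The new stops of colour $t_i$ are therefore
dominated by $P^H(B_{\tau_{t_i}}\in\cdot\,,\tau_{t_i}>u_0)$, which is the mass
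that was cancelled. Hence $P'$ is a sub-embedding on the grid.

The total running time in the gaps is at most $\eps'$. The discarded mass is at
most $\sum_{[a,b]}P^H(a<\zeta\le b)+c_1/4\le2\eps+c_1/4$. So a mass of at least
$c_1/2$ makes the stops of all windows by time $u_0+\frac18$.

\emph{Step 4: contradiction.} Choose $l\in\Theta\cap[u_0+\frac14,u_0+\frac12]$ and
$t\in(\psi(l),\psi(u_1))$. Apply Step~3 to the $n$-th grid, with $n$ so large that
$\up t\le\psi(u_1)$. Let $\theta$ and $\theta'$ be the times $\tau_{\up t}$ under
the old and the new rule. They have the same law when truncated at $u_0$, and
$\theta>l$ a.s.\ on $S_l$. Conditionally on $H$, we obtain
\[
\E^H[\theta'\wedge l]-\E^H[\theta\wedge l]
\le\tfrac12P^H(S_l^c)-\tfrac18\cdot\tfrac{c_1}2
\le\eps+\tfrac{c_1}{32}-\tfrac{c_1}{16}\le-\tfrac{c_1}{64}.
\]
Return to the original units. Proposition~\ref{prop:exist}(1) shows that, for some
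$c_3>0$ and all large $n$,
\[
P^n(\tau_t\wedge l)\le P(\tau_{\up t}\wedge l)-c_3 .
\]
Along a subsequence, $P^n$ converges to an extremal embedding, and this has the
same function $U$ as $P$. If $t$ is chosen outside a countable set, then both
$P^n(\tau_t\wedge l)$ and $P(\tau_{\up t}\wedge l)$ tend to $P(\tau_t\wedge l)$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rost}]
Let $Q_z$ be the conditional law under $\lambda$ of the future $(W,Y)$, given the
state $z$. For $z$ in a Borel set of full measure, $Q_z$ is a mixture of laws
$Q_h$ with $h\in\Gamma^\le$ in state $z$. We consider only such $z$. All these laws
have first marginal $\W$, so $Q_z\bowtie Q_{z'}$ is a mixture of laws
$Q_h\bowtie Q_{h'}$. By Lemma~\ref{lem:overtake}, for $z=(u,x,c)$ and
$z'=(u',x,c')$,
\begin{equation}\label{eq:states}
u<u'\ \text{ and }\ c\ge c'\quad\Longrightarrow\quad Y\ge Y'
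\quad Q_z\bowtie Q_{z'}\text{-a.s.}
\end{equation}

Suppose $Y$ is not a function of $W$ under $Q_z$. Then there are rationals $v,y$
for which $O_z=\{w:0<Q_z(Y_v>y\,|\,W=w)<1\}$ has positive Wiener measure. Fix a
countable dense family in the measure algebra of $\W$. Some member $O$ satisfies
$\W(O_z\cap O)>\frac12\W(O)$. Let $M$ be the Borel set of states that satisfy this
inequality for a given triple $(v,y,O)$. For $z,z'\in M$ we have
$\W(O_z\cap O_{z'})>0$, so $Y_v\le y<Y'_v$ with positive probability under
$Q_z\bowtie Q_{z'}$. By \eqref{eq:states}, $M$ is rising, and by
Lemma~\ref{lem:rising} it is null. There are countably many triples. Hence, for
almost every $\delta$, the process $(C_u)_{u\ge\delta}$ is a.s.\ a Borel function
of $z_\delta$ and $B_{\delta+\cdot}-B_\delta$. Note that $C_{\delta-}=C_\delta$
a.s.\ for all but countably many $\delta$.

Let $P_1,P_2$ be extremal. Applying the above to their average shows that the same
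Borel function serves for both. Moreover, for bounded Borel $f$,
\[
\int f(x)\,U_t^{P_i}(l,x)\,dx=\int_0^lP_i\big(f(B_u)\mathbf 1_{\{C_u<t\}}\big)\,du .
\]
So $z_\delta$ has the same law under $P_1$ and $P_2$ for almost every $\delta$.
Then so does $(B_u,C_u)_{u\ge\delta}$. Letting $\delta\downarrow0$ gives $P_1=P_2$.
\end{proof}

\subsubsection{Further remarks}
The Rost embedding can be randomised at time zero. For
$\mu_t=(1-t)\delta_0+\frac t2(\delta_{-1}+\delta_1)$, one embedding waits at the
origin up to a uniformly distributed colour and then runs to $\pm1$. Letting
$l\downarrow0$ in Theorem~\ref{thm:rost} gives $P(\tau_t=0)=1-t$, which no
Brownian stopping time achieves for $0<t<1$.

We do not obtain a hitting-time formula for a continuum of marginals. The three
embeddings are limits of barrier solutions, and Lemma~\ref{lem:overtake} takes the
place of the barriers. We do not know whether its conclusion characterises the
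Root embedding. It does not characterise the Rost embedding: the rule $\tau_t=t$
for $\mu_t=N(0,t)$ satisfies it, but is excluded by Lemma~\ref{lem:rising}.

\section{Stopping Rules and Conditional Laws}\label{sec:rules}

\subsection{Compactness}
The following lemma is a variant of the tightness argument of \cite{KTT}.

\begin{lemma}\label{lem:compact}
Let $\nu^n$ be peacocks with $\nu^n_0=\mu_0$, $\nu^n_1=\mu_1$, and
$\nu_t^n\to\mu_t$ for all but countably many $t$. Let $P^n\in\Emb(\nu^n)$. Then a
subsequence converges weakly to some $P\in\Emb(\mu)$. Along it, for all but
countably many $t$, the pair $(B,\tau_t)$ converges in law and
$U_t^{P^n}\to U_t^P$ pointwise.
\end{lemma}

\begin{proof}
The law of $B$ is fixed and $V$ is compact, so a subsequence has a limit $P$. A
law is a stopping rule if and only if, for each $a$, the process
$B_{a+\cdot}-B_a$ is a Brownian motion independent of $(B|_{[0,a]},C|_{[0,a)})$.
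This condition is closed.

Under $P^n$, for every stopping time $T$, the law of $B_{\tau_t\wedge T}$ is
dominated by $\mu_1$ in convex order. Doob's inequality gives
$P^n(\sup_{u\le\tau_1}|B_u|\ge K)\le K^{-1}\int|x|\,d\mu_1$, so the laws of
$\tau_1$ are tight in $\R_+$. For all but countably many $t\in(0,1)$ we have
$\nu_t^n\to\mu_t$ and $P(\tau_t=\tau_{t+})=1$. For such $t$, the map $\tau_t$ is
$P$-a.s.\ continuous on $\Omega$, and so is each $T_l$. Hence $(B,\tau_t)$
converges in law, and $U_t^{P^n}\to U^P_t$ by uniform integrability. Under $P$ we
get $B_{\tau_t}\sim\mu_t$, and $B_{\tau_t\wedge v}$ is dominated by $\mu_1$ for
each $v$. The tail bounds on $\tau_t$ are uniform in $t$. Left-continuity in $t$
now gives $\tau_1<\infty$ a.s.\ and \eqref{PSEP}.
\end{proof}

\subsection{Conditional laws}
The filtration $(\G_s)$ is generated by the continuous process $(t(s),B_{u(s)})$,
which determines $\omega$. We use the following standard facts
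\cite[Chapter~IV]{DM}. Every $(\G_s)$-stopping time $S$ is predictable, and
$\G_{S-}=\sigma(h_S)$, where $\G_{0-}=\G_0$. The predictable processes are the
Borel functions of $h_s$, and after augmentation this remains true up to
indistinguishability. By the section theorem, if a Borel property of histories
holds a.s.\ for $h_S$ for every bounded stopping time $S$, then a.s.\ it holds for
all $h_s$.

\begin{lemma}\label{lem:cond}
Let $P$ be an embedding. There is a Borel map $h\mapsto P_h$ such that $P_{h_S}$
is a conditional law given $h_S$ for every finite stopping time $S$. Moreover:
\begin{enumerate}
\item For bounded Borel $X$ on $\Omega\times\R_+$, the process
$P_{h_s}(X(\cdot,s))$ is the predictable projection of $X$.
\item If $Z:\Omega\to[0,\infty]$ is Borel and $P(Z)<\infty$, then a.s.\
$P_{h_s}(Z)<\infty$ for all $s$.
\item Almost surely, for all $s$, the law $P_{h_s}$ is a UI continuation of $h_s$
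concentrated on the paths with this history.
\end{enumerate}
\end{lemma}

\begin{proof}
For rational $r\ge0$ choose a Borel conditional law $P^r$ given $h_r$. If $|h|=0$,
put $P_h=P^0(h)$. Otherwise let $P_h$ be the weak limit of $P^r(h|_{[0,r]})$ as
$r\uparrow|h|$, $r<|h|$, if this limit exists, and a fixed law if it does not. For
bounded continuous $Z$, the left limit at a predictable time $S$ of the martingale
$P^r(Z)$ is $\E[Z|\G_{S-}]$. Using a countable convergence-determining family of
such $Z$ gives the first assertion, and (1) follows.

By the section theorem it suffices to prove (2) and (3) at a bounded stopping time
$S$. Then (2) is clear, as is the concentration in (3). The time $u(S)$ is an
$(\F_{u+})$-stopping time and $h_S$ is measurable at that time. By the strong
Markov property, $P_{h_S}$ is a.s.\ a continuation. Finally, choose
$v_n\uparrow\infty$ such that
$Z=|B_{\tau_1}|+\sum_n|B_{v_n\wedge\tau_1}-B_{\tau_1}|$ is $P$-integrable, with
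$Z=\infty$ on $\{\tau_1=\infty\}$. Under a continuation $P_h$ with
$P_h(Z)<\infty$, the martingale $(B_{v\wedge\tau_1})_{v\ge u(h)}$ converges in
$L^1$ along $(v_n)$. Hence $P_h$ is UI.
\end{proof}

\section{The Monotonicity Principle}\label{sec:mp}

For a set $\Sigma$ of finite Borel measures on $\Omega$, Fuglede's modulus is
\[
\Mod(\Sigma)=\inf\{P(Z^2):Z\ge0\text{ Borel},\ q(Z)\ge1\text{ for all }q\in\Sigma\}.
\]
If $\Mod(\Sigma)=0$, then summing admissible functions of small norm gives a Borel
$Z\ge0$ in $L^2(P)$ with $q(Z)=\infty$ for all $q\in\Sigma$. For the opposite case
we use the following consequence of \cite[Theorem~5.1]{ADS}, which holds for any
finite measure $P$ on a Polish space.

\begin{theorem}[Ambrosio, Di Marino, Savar\'e]\label{thm:ads}
If $\Sigma$ is a Souslin set and $\Mod(\Sigma)>0$, there is a probability measure
$\hat\pi$ concentrated on $\Sigma$ whose barycentre $\int q\,\hat\pi(dq)$ is
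absolutely continuous with respect to $P$, with density in $L^2(P)$.
\end{theorem}

Let $P$ be an optimiser. Let $\mathsf H$ be the Borel set of histories with the
properties in Theorem~\ref{thm:mp}(1). For $k\ge1$, let $\mathcal E_k$ be the set
of tuples $e=(h_j,p_j)_{j\le k}$ such that each $h_j$ lies in $\mathsf H$ and the
$p_j$ show that $(h_1,\dots,h_k)$ is improvable. Put $p_e=\sum_jp_j$ and
$q_e=\sum_jP_{h_j}$. The set $\mathcal E_k$ is Borel, since it is described by
countably many Borel conditions. In particular, by left-continuity it suffices to
compare marginals at rational $t$. So $\Sigma_k=\{q_e:e\in\mathcal E_k\}$ is a
Souslin set.

\begin{proposition}\label{prop:mod}
For every $k$ we have $\Mod(\Sigma_k)=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:mp}]
By Proposition~\ref{prop:mod} there is a Borel $Z\ge0$ in $L^2(P)$ with
$q(Z)=\infty$ for all $q\in\bigcup_k\Sigma_k$. By Lemma~\ref{lem:cond} there is a
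Borel set $\Gamma$ of full measure such that each $h\in\Gamma^\le$ lies in
$\mathsf H$ and satisfies $P_h(Z)<\infty$. For $h_1,\dots,h_k\in\Gamma^\le$ we get
$\sum_jP_{h_j}(Z)<\infty$, so this family is not improvable.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mod}}
Suppose $\Mod(\Sigma_k)>0$. By Theorem~\ref{thm:ads} and the Jankov--von Neumann
selection theorem, there is a probability $\pi$ on $\mathcal E_k$ with
$\int q_e\,\pi(de)\ll P$.

\emph{Step 1: making the density bounded.} Let $\nu$ be the sum of the laws of
$h_1,\dots,h_k$ under $\pi$, and put
\[
\Lambda(d\omega,ds)=\int\nu(dh)\,P_h(d\omega)\,\delta_{|h|}(ds).
\]
The first marginal of $\Lambda$ is $\int q_e\,d\pi\ll P$. Hence
$\Lambda(d\omega,ds)=P(d\omega)\,dI_s(\omega)$ for an integrable, right-continuous,
increasing process $I$ with $I_{0-}=0$. Since $P_h$ is concentrated on
$\{h_{|h|}=h\}$, we have for bounded Borel $X$
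\[
\int P_{h_s(\omega)}(X(\cdot,s))\,\Lambda(d\omega,ds)
=\int P_h(X(\cdot,|h|))\,\nu(dh)=\Lambda(X).
\]
By Lemma~\ref{lem:cond}(1), $\Lambda$ thus commutes with the predictable
projection. This is equivalent to $I$ being predictable \cite[VI.59]{DM}. So there
is a finite Borel function $\alpha$ such that a.s.\ $I_s=\alpha(h_s)$ for all $s$.
For every $K$,
\[
\int_{\{\alpha\le K\}}P_h\,\nu(dh)
=\Big(\int\mathbf 1_{\{I_s\le K\}}\,dI_s\Big)\cdot P\ \le\ K\,P .
\]
Restrict $\pi$ to the tuples with $\alpha(h_j)\le K$ and $u(h_j)\le K$ for all
$j$. For large $K$ the restriction is nonzero, and we denote it again by $\pi$. It
satisfies $\int q_e\,d\pi\le KP$. Therefore
\[
P':=P+\frac1K\int(p_e-q_e)\,\pi(de)
\]
is a probability measure.

\emph{Step 2: $P'$ is an embedding.} Let $a<b$, $\xi\in\R$, and let $X$ be bounded
and $\F_a$-measurable. Consider
\[
X\big(\exp(i\xi(B_b-B_a)+\tfrac12\xi^2(b-a))-1\big).
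\]
Take a continuation of a history $h$ with time $u$. If $a\ge u$, the integral of
this function is zero. If $a<u$, it equals the same expression with $b\wedge u$ in
place of $b$, and this is determined by $h$. In both cases $p_j$ and $P_{h_j}$
give the same integral. So $P'$, like $P$, integrates all these functions to zero,
and $P'$ is a stopping rule. By the definition of $\mathcal E_k$ we have
$\tau_1<\infty$ a.s.\ and $B_{\tau_t}\sim\mu_t$ for all $t$ under $P'$.

For $v\ge K$, the quantity $p_e(|B_{v\wedge\tau_1}-B_{\tau_1}|)$ is at most
$2p_e(|B_{\tau_1}|)=2q_e(|B_{\tau_1}|)$, which is $\pi$-integrable. It tends to
zero as $v\to\infty$. Since $P'\le P+K^{-1}\int p_e\,d\pi$, dominated convergence
shows that $P'$ is UI.

\emph{Step 3: $P'$ has smaller cost.} The negative parts of $\gamma$ are
$P'$-integrable, and $K^{-1}\int p_e\,d\pi\le P'$. So they are integrable under
$\int p_e\,d\pi$, and for $\pi$-almost every $e$ we have $p_e(\gamma)<q_e(\gamma)$
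in the lexicographic order. Let $m$ be the first index for which
$p_e(\gamma_m)\ne q_e(\gamma_m)$ on a set of positive measure. Then
$p_e(\gamma_m)\le q_e(\gamma_m)$ almost everywhere, with strict inequality on that
set. Hence $P'(\gamma_j)=P(\gamma_j)$ for $j<m$, and $P'(\gamma_m)<P(\gamma_m)$.
This contradicts the optimality of $P$. \qed

\end{document}
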